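# Linear independence of zeros in quadratic twist families: a power saving independent of the degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q$ be a power of a prime $p\ge5$, and let $E/\mathbb F_q(t)$ be an elliptic curve with non-constant $j$-invariant. Let $M\in\mathbb F_q[t]$ be squarefree of degree $s$ and divisible by every finite place of bad reduction. Let $\mathcal F_d$ be the set of squarefree $f\in\mathbb F_q[t]$ of degree $d$ prime to $M$, and let $E_f$ be the quadratic twist of $E$ by $f$.

For odd $m$, the polynomial $L(\mathrm{Sym}^mE_f,T)$ has a degree $N_m$ independent of $f\in\mathcal F_d$, with
$$(m+1)(d-2)\le N_m\le (m+1)(d+s-1).\tag{1}$$
(For even $m$ the $L$-function does not depend on $f$.) Remove the at most two inverse roots $\pm q^{(m+1)/2}$ forced by the functional equation, and write the others as $q^{(m+1)/2}e^{\pm i\theta_{m,j}}$.

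We say that $f$ satisfies $\mathrm{LI}_k$ if $\pi$ and all the $\theta_{m,j}$, for $m=1,3,\dots,2k-1$, are linearly independent over $\mathbb Q$. Equivalently, the normalized zeros satisfy only the trivial multiplicative relations. We seek a bound
$$\#\{f\in\mathcal F_d:\ \mathrm{LI}_k\text{ fails}\}\ll q^{\,d+1-1/\gamma}\log q\tag{2}$$
with $\gamma$ as small as possible.

### Previous results

Cha, Fiorilli and Jouve [CFJ, Theorem 2.3] proved (2) with
$$\gamma=2+\tfrac72\sum_{m=1}^kN_{2m-1}(N_{2m-1}-1),$$
which has order at least $k^3d^2$. They assume that $E$ has a multiplicative fibre, that $p$ is large in terms of $d$ and $k$, and that $q$ is a large power of $p$.

For $k=1$, Zywina [Z] obtained $\gamma=N_1^2-N_1+6$ along one-parameter subfamilies, improving on Jouve. For hyperelliptic curves of arbitrary genus $g$, the best value I know is $\gamma=4g^2+2g+4$. It is due to Kowalski [K1] in one-parameter families, and to Bailleul, Devin, Keliher and Li [BDKL] in the full family.

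In all these results $\gamma$ grows quadratically with the degree. We show that it can be taken bounded.

### New results

**Theorem 1.** Let $d\ge10$, $k\ge1$ and $N=N_{2k-1}$. For all $q$ and $E$ as above, (2) holds with
$$\gamma=8+\frac{24N}{d-7}$$
and an implied constant depending only on $d,k,s$. In particular, for every $d\ge3s+25$,
$$\#\{f\in\mathcal F_d:\ \mathrm{LI}_k\text{ fails}\}\ll q^{\,d+1-\frac1{64k+8}}\log q .$$

**Theorem 2.** Let $q$ be odd, $d\ge10$ and $N=2\lfloor (d-1)/2\rfloor$. Consider the curves $y^2=f(t)$, with $f\in\mathbb F_q[t]$ monic and squarefree of degree $d$. The proportion for which $\pi$ and the $N/2$ Frobenius angles are linearly dependent over $\mathbb Q$ is $O_d(q^{-1/\gamma}\log q)$, where $\gamma=8+24N/(d-7)$. For $d\ge25$ it is $O_d(q^{-1/40}\log q)$.

These two theorems use the following recent result, at present available in preprint form.

**Quasi-Riemann hypothesis** ([Liu, Theorem 17.1]; also Cureton–Thorner, see [CGHN, §3.1]; the case of $\mathbb Q$ is in [OAI]). *There is an absolute constant $\eta>0$ such that $\zeta_K(z)\ne0$ for $\operatorname{Re}z>1-\eta$ and every number field $K$.*

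Without this input we still reduce the growth of $\gamma$ in $d$ from quadratic to linear.

**Theorem 3.** The bounds of Theorems 1 and 2 hold with $\gamma=2+6N^2/(d-7)$, by a proof that does not use the quasi-Riemann hypothesis.

We do not make the implied constants explicit, and we do not treat the pullback family of [CFJ].

### Method

The sieve for Frobenius counts points on covers of the parameter space whose Betti numbers are bounded by $\ell^{O(N^2)}$. Our main new tool, Theorem 5, bounds the $i$-th cohomology of a configuration space by the invariants of a subgroup that moves all but $3i$ of the points. For the covers parametrizing a few eigenvectors of Frobenius modulo $\ell$, it gives an $i$-th Betti number $\ll\ell^{O(ki)}$ when $d\ge 3s+25$. These covers suffice for the sieve.

Several ideas are borrowed.

- The reduction to Galois theory is due to Girstmair and Kowalski [K1].
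- Detecting Galois orbits by counting roots modulo primes follows Breuillard and Varjú [BV].
- Using small angles between fixed spaces to control cohomology follows Garland and Dymara–Januszkiewicz [DJ].
- The topological approach to such point counts comes from [EVW].

For related homological stability theorems see [EL, LL, MPPR, Ma]. In particular, [Ma] obtains a stable range uniform in $\ell$ for the hyperelliptic Cohen–Lenstra covers. We do not use these stability theorems.

## 2. Almost commuting projections

Let $\mathcal L$ be a set of one or two primes larger than $N$, and put $\mathrm{GL}_N(\mathcal L)=\prod_{\ell\in\mathcal L}\mathrm{GL}_N(\mathbb F_\ell)$. A unipotent element of $\mathrm{GL}_N(\mathbb F_\ell)$ has order dividing $\ell$. Hence

$(\ast)$ *a subgroup of $\mathrm{GL}_N(\mathcal L)$ generated by unipotent elements is the product of its projections.*

In a unitary representation, $e_H$ denotes the orthogonal projection onto the vectors fixed by $H$, and $e_u=e_{\langle u\rangle}$.

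**Lemma 4.** Fix $N$ and $h$. Let $u_1,\dots,u_h\in\mathrm{GL}_N(\mathcal L)$ be unipotent and generate $H$. Then $\|e_{u_1}\cdots e_{u_h}-e_H\|\to0$ as $\min\mathcal L\to\infty$, uniformly in the $u_j$ and in the unitary representation of $H$.

*Proof.* By $(\ast)$ we may take $\mathcal L=\{\ell\}$. We must show that $T=e_{u_1}\cdots e_{u_h}$ has norm $o(1)$ in every nontrivial irreducible representation $V$ of $H$.

If $\dim V=1$, then $T=0$. Otherwise $\dim V\to\infty$ with $\ell$. Indeed, by Jordan's theorem the image of $H$ has a normal abelian subgroup of index bounded in terms of $\dim V$. If this index is less than $\ell$, the subgroup contains all the generators.

Let $U_j=\{\exp(t\log u_j)\}$, a connected algebraic subgroup of $\mathrm{GL}_N$. The closures of the powers of $U_1\cdots U_hU_h\cdots U_1$ are irreducible and increasing. So the closure of the $N^2$-th power is an algebraic group $\mathbf H\supset H$, of dimension $a$, say. The product map $\Phi:\mathbb A^n\to\mathbf H$, with $n=2hN^2$, is dominant, and
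$$(TT^*)^{N^2}=\ell^{-n}\sum_{t\in\mathbb F_\ell^n}\Phi(t)$$
in the group algebra of $H$.

Let $B$ be the union of the fibres of $\Phi$ of dimension greater than $n-a$. Then $\dim B<n$. The sets $B$, $\mathbf H$ and the fibres are constructible, of complexity bounded in terms of $N$ and $h$. Therefore $|B(\mathbb F_\ell)|\ll\ell^{n-1}$, $|H|\ll\ell^a$, and each fibre outside $B$ has $O(\ell^{n-a})$ rational points.

Thus $(TT^*)^{N^2}$ is the sum of a measure of mass $O(1/\ell)$ and a measure of bounded density with respect to the uniform measure on $H$. By Plancherel's formula, the latter has norm $O((\dim V)^{-1/2})$ on $V$. (This last step is the multiplicity argument of Sarnak–Xue and Gowers.) ∎

## 3. Cohomology of configuration spaces

Let $\Sigma$ be the plane with $s$ points, or $s$ disjoint closed discs, removed. Let $\mathrm{Conf}_n\Sigma$ be the space of $n$-element subsets of $\Sigma$, and let $G$ be its fundamental group. The points of the base configuration are called *marked*. An *arc* is an embedded path joining two marked points and avoiding the others. It determines a half twist in $G$.

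Let $G_b$ be the subgroup generated by the half twists along arcs that avoid a fixed closed disc in $\Sigma$ containing exactly $b$ marked points. Up to conjugacy it depends only on $b$ and decreases with $b$. We set $G_b=1$ for $b\ge n-1$. The group $G_0$ is generated by all half twists and is normal.

A finite-dimensional complex representation $V$ of $G$ is *admissible* if it factors through the image of a homomorphism $G\to\mathrm{GL}_N(\mathcal L)$ sending half twists to unipotent elements.

**Theorem 5.** Given $n,s,N$, there are $\ell_0$ and $C$ such that, for every admissible $V$ with $\min\mathcal L\ge\ell_0$ and every $i\ge0$,
$$\dim H^i(\mathrm{Conf}_n\Sigma;V)\le C\dim V^{G_{3i}}.$$

### 3.1. Generators

Write $B(D)$ for the braid group of a disc $D$. It is generated by the half twists along the edges of any embedded tree spanning the marked points. In particular, if $D$ is the union of two discs that meet in a disc containing a marked point, then their braid groups generate $B(D)$.

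View $\Sigma$ as a disc $D$, containing all the marked points, with $s$ unlinked bands attached. Call an arc *short* if it runs once over one band and otherwise stays in $D$. For each band, $B(D)$ acts transitively on the isotopy classes of short arcs.

The group $G$ has standard generators $\sigma_1,\dots,\sigma_{n-1}\in B(D)$ and $\tau_1,\dots,\tau_s$. Here $\tau_j$ pushes the first point over the $j$-th band, along a simple loop enclosing only the $j$-th hole.

**Lemma 6.** If $n\ge3$, then $G_0$ is generated by $B(D)$ together with one short half twist for each band.

*Proof.* The group $A$ so generated contains all short half twists. Fix $j$. We can generate $A$ by the $\sigma_i$ and by short arcs from the second point to the third that avoid the loop defining $\tau_j$. Then $\tau_j^{\pm1}$ commutes with all these generators except $\sigma_1$, which it conjugates to a short half twist. So $A$ is normal. All half twists are conjugate, and hence $A=G_0$. ∎

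### 3.2. Symmetric powers

Let $j:\mathrm{Conf}_n\Sigma\hookrightarrow\mathrm{Sym}^n\Sigma$. The stalk of the underived direct image $j_*V$ at a divisor $y$ is $V^{I_y}$. Here $I_y$ is the product of the braid groups of small discs around the points of $y$, based at a configuration near $y$.

**Proposition 7.** Let $V$ be admissible, with $\min\mathcal L$ large in terms of $n,s,N$.

1. If $\Sigma=\mathbb C$, then $H^e_c(\mathrm{Sym}^n\mathbb C;j_*V)=0$ for $e\le n$.
2. If $V^{G_0}=0$, then $H^e(\mathrm{Sym}^n\Sigma;j_*V)=0$ for $e\le n-4$.

*Proof.* **Step 1: passage to a limit.** Suppose there are counterexamples $V_1,V_2,\dots$, in a fixed degree $e$, with $\min\mathcal L\to\infty$. Make them unitary, and let $V_\infty$ be their Hilbert space ultraproduct along a nonprincipal ultrafilter.

For a subgroup $I\subset G$ generated by finitely many half twists, let $e_I$ be the operator on $V_\infty$ induced by the projections onto the $V_\nu^I$. Lemma 4 gives
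$$e_Ie_{I'}=e_{\langle I,I'\rangle}.\tag{3}$$
In particular, all these projections commute. Let $\mathcal J\subset j_*V_\infty$ be the subsheaf with stalks $e_{I_y}V_\infty$.

Let $Y\subset\mathrm{Sym}^n\Sigma$ be locally closed, relatively compact and semialgebraic. Triangulate its closure compatibly with $Y$ and with the stratification by multiplicities. Then $H_c^*(Y;j_*V_\nu)$ is computed by a finite complex with one summand $V_\nu^{I_y}$ for each open simplex of $Y$. Its differentials are given by signs and elements of $G$ independent of $\nu$. The ultraproduct of these complexes computes $H^*_c(Y;\mathcal J)$.

If $H^e_c(Y;j_*V_\nu)\ne0$ for all $\nu$, choose unit cocycles orthogonal to the coboundaries. Their limit has the same properties, so $H^e_c(Y;\mathcal J)\ne0$. It therefore suffices to prove vanishing for $\mathcal J$ on such sets $Y$.

**Step 2: points on intervals.** Let $P$ be the set of divisors with a prescribed number of points on each of several disjoint open intervals in $\Sigma$, and all remaining points at a fixed point $x$ off these intervals. We claim that
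$$H^e_c(P;\mathcal J)=0\qquad(e\ne\dim P).\tag{4}$$

Identify each interval with $\mathbb R$. Use as coordinates the first point on each occupied interval and the lengths of the gaps between consecutive points. Then $P\cong\mathbb R^t\times[0,\infty)^{\mathcal G}$, where $\mathcal G$ is the set of gaps. Each gap $\alpha$ gives a half twist and a projection $e_\alpha$.

The sheaf $\mathcal J|_P$ is a subsheaf of a constant sheaf. Its stalk at $y$ is cut out by the $e_\alpha$ for the gaps that vanish at $y$. Decompose it using the commuting idempotents
$$\prod_{\alpha\in J}e_\alpha\prod_{\alpha\notin J}(1-e_\alpha),\qquad J\subset\mathcal G.$$
The $J$-summand is the extension by zero of a constant sheaf on the set where the gaps outside $J$ are positive. That set is homeomorphic to $[0,\infty)^J\times\mathbb R^{\dim P-|J|}$. Its compactly supported cohomology vanishes unless $J=\emptyset$, and then lies in degree $\dim P$. This proves (4).

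For part 1, replace $\mathbb C$ by an open square and partition the divisors according to the multiplicities of their real parts. The pieces are $\mathbb R^t\times P$, with $t\ge1$ and $\dim P=n$, and the sheaf is constant along $\mathbb R^t$. So (4) proves part 1.

**Step 3: reduction to a graph.** For part 2 we may assume $n\geq 4$. Let $\Gamma=\gamma_1\vee\dots\vee\gamma_s$ be a piecewise linear spine of $\Sigma$, with vertex $x$.

The inclusion in $\Sigma$ of a regular open neighbourhood of $\Gamma$ is isotopic to a homeomorphism. The induced isotopy of symmetric powers preserves the strata, so restriction is an isomorphism on the cohomology of $j_*V$. Shrinking the neighbourhood gives
$$H^*(\mathrm{Sym}^n\Sigma;j_*V)=H^*(\mathrm{Sym}^n\Gamma;j_*V).$$

Put $Y=\{y\in\mathrm{Sym}^n\Gamma:y\ge3x\}$. Its complement is a union of sets $P$ of dimension at least $n-2$. By (4), it is enough to show that $H^e(Y;\mathcal J)=0$ for $e\le n-4$.

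**Step 4: an idempotent for each loop.** Suppose $y$ has at least three points on $\gamma_j$, counted with multiplicity. Take a thin annulus around $\gamma_j$ that misses the other points of $y$. Let $A_j(y)$ be the group generated by the half twists in this annulus, based at a configuration very close to $y$. By Lemma 6, finitely many half twists generate it.

If $y'\in Y$ is close to $y\in Y$, then
$$\langle A_j(y'),I_y\rangle=\langle A_j(y),I_y\rangle .\tag{5}$$
Indeed, $A_j(y')\subset A_j(y)$, and only points at $x$ can leave $\gamma_j$. Cut both annuli at a point outside the support of $y$, obtaining discs $D'_j\subset D_j$. Then $B(D_j)$ is generated by $B(D'_j)$ and the braid group of a small disc around $x$. Also $A_j(y')$ contains a short half twist. Lemma 6 now gives (5).

By (3) and (5), the operators $e_{A_j(y)}$ on the stalks commute with the generization maps. They define an idempotent endomorphism $\epsilon_j$ of $\mathcal J|_Y$.

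Lemma 6, applied to $\Sigma$, also gives $\langle I_y,A_1(y),\dots,A_s(y)\rangle=G_0$. Since $e_{G_0}=0$, we obtain
$$\epsilon_1\cdots\epsilon_s=0\quad\text{on }\mathcal J|_Y.$$
(For $s=0$ this says that $\mathcal J|_Y=0$.) It remains to show that each $\epsilon_j$ acts as the identity on $H^e(Y;\mathcal J)$ for $e\le n-4$.

**Step 5: points on a circle.** Fix $j$. The set $Y$ is partitioned by its intersections with the sets
$$P'=\mathrm{Sym}^{n'}\gamma_j\times\prod_{h\ne j}\mathrm{Sym}^{a_h}(\gamma_h\setminus x),\qquad n'\ge3.$$
On $P'$ the group $A_j(y)$ is locally constant, so the same formula defines $\epsilon_j$ on all of $P'$. By Lemma 6, $A_j(y)$ is generated by the half twists across the $n'$ cyclic gaps on $\gamma_j$.

Identify $\gamma_j$ with $\mathbb R/\mathbb Z$. The sum map $\mathrm{Sym}^{n'}\gamma_j\to\gamma_j$ is a bundle of simplices, whose barycentric coordinates are the cyclic gaps. Decompose $\mathcal J$ on a fibre of $P'\to\gamma_j$ as in Step 2.

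The sheaf $(1-\epsilon_j)\mathcal J$ consists of the summands for which $J$ omits a cyclic gap. Dividing the other cyclic gaps by that one shows that the corresponding open set is $[0,\infty)^J\times\mathbb R^{n-1-|J|}$. By the Leray spectral sequence,
$$H^e_c(P';(1-\epsilon_j)\mathcal J)=0\qquad(e<n-1).$$

The open subset $P'\setminus Y$ is a union of sets $P$ of dimension at least $n-2$, and (4) passes to direct summands. The long exact sequence therefore gives $H^e_c(P'\cap Y;(1-\epsilon_j)\mathcal J)=0$ for $e\le n-4$. Combining the pieces, $H^e(Y;(1-\epsilon_j)\mathcal J)=0$ in that range, as required. ∎

### 3.3. Proof of Theorem 5

We first record a local consequence. Write $\mathrm{Sym}^a\mathbb C=\mathbb C\times\mathbb C^{a-1}$ using the centre of mass, and let $V$ be an admissible representation of the braid group on $a\ge2$ strands, with $\min\mathcal L$ large. Then
$$H^e_{\{0\}}(\mathbb C^{a-1};j_*V)=0\qquad\text{for }e<\max(2,a-1).\tag{6}$$
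For $e\le1$ this holds because $j_*V$ is the direct image of its restriction to $\mathbb C^{a-1}\setminus0$. In general, the sheaf is constant along the orbits of positive dilations. So the group in (6) equals $H^e_c(\mathbb C^{a-1};j_*V)=H_c^{e+2}(\mathrm{Sym}^a\mathbb C;j_*V)$, and Proposition 7(1) applies.

We now induct on $i$, for all $n$ and $s$ simultaneously. The case $i=0$ is clear. So is the case $3i\ge n-1$, since $\mathrm{Conf}_n\Sigma$ has finite homotopy type. In the remaining cases $1\le i\le n-4$.

Let $\Delta=\mathrm{Sym}^n\Sigma\setminus\mathrm{Conf}_n\Sigma$, and consider the exact sequence
$$H^i(\mathrm{Sym}^n\Sigma;j_*V)\to H^i(\mathrm{Conf}_n\Sigma;V)\to H^{i+1}_\Delta(\mathrm{Sym}^n\Sigma;j_*V).$$
By Proposition 7(2), only the summand $V^{G_0}$ of $V$ contributes to the first term. That term therefore has dimension $O(\dim V^{G_0})$. The last term has dimension at most
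$$\sum_Z\sum_e\dim H^{i+1-e}(Z;\mathcal H^e_Z),$$
where $Z$ runs over the multiplicity strata of $\Delta$, and $\mathcal H_Z^e=\mathcal H^e(i_Z^!j_*V)$ is a local system on $Z$.

Suppose $Z$ has multiple points of multiplicities $a_1,\dots,a_t\ge2$, and put $a=\sum a_h$. Choose small discs $D_h$ around these points, and let $\Sigma'$ be the complement of their closures. On the open set
$$\prod_h\mathrm{Sym}^{a_h}D_h\times\mathrm{Conf}_{n-a}\Sigma'$$
the sheaf $j_*V$ is a direct sum of external tensor products, because $V$ has finite monodromy. The Künneth formula and (6) give two conclusions.

- We have $\mathcal H^e_Z=0$ unless $e\ge\sum_h\max(2,a_h-1)$. In that case $e\ge2$ and $a\le\frac32e\le3(e-1)$.
- The restriction of $\mathcal H^e_Z$ to $\mathrm{Conf}_{n-a}\Sigma'$ is a direct summand of a sum of $O(1)$ copies of $V$.

Now $Z$ fibres over the space of positions of its multiple points, which has finite homotopy type. The fibre is homotopy equivalent to $\mathrm{Conf}_{n-a}\Sigma'$. Hence
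$$\dim H^{i+1-e}(Z;\mathcal H^e_Z)\ll\sum_{i'\le i+1-e}\dim H^{i'}(\mathrm{Conf}_{n-a}\Sigma';V).$$

When $\mathcal H^e_Z\neq0$, these indices satisfy $i'<i$ and $a+3i'\le3i$. By induction, each summand is $O(\dim V^{G'})$, where $G'$ is generated by the half twists avoiding some disjoint discs that contain $a+3i'$ marked points in total. These discs lie in a single disc in $\Sigma$ with exactly $3i$ marked points. So $G'$ contains a conjugate of $G_{3i}$, which completes the induction. ∎

## 4. Monodromy

Let $F$ be an absolutely irreducible $\mathbb F_\ell$-local system of rank $r$ on $\Sigma$, with a perfect alternating or symmetric pairing. For $Z\in\mathrm{Conf}_d\Sigma$, let $\chi$ be the sign local system of $\sqrt{\prod_{z\in Z}(t-z)}$. Put
$$W=\operatorname{im}\big(H^1_c(\Sigma\setminus Z;F\otimes\chi)\to H^1(\Sigma\setminus Z;F\otimes\chi)\big).$$
This space has a perfect pairing of the opposite symmetry, preserved by $G=\pi_1(\mathrm{Conf}_d\Sigma)$. For a nondegenerate subspace $W'$, let $\Omega(W')$ be $\mathrm{Sp}(W')$ or the commutator subgroup of $\mathrm O(W')$, acting trivially on $W'^\perp$.

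We recall the usual Picard–Lefschetz description. On an open disc $D$ with $b\geq1$ marked points, $F$ is constant, and
$$H^1_c(D\setminus Z;F\otimes\chi)=U_D\otimes F.$$
The space $U_D$ has as basis the vanishing cycles of a chain of $b-1$ arcs. Consecutive cycles pair nontrivially and the others are orthogonal. For odd $b$, the space $U_D$ is symplectic, and $U_D\otimes F$ is a nondegenerate subspace $W_D\subset W$ of dimension $r(b-1)$.

A vector $v\in U_D$, and in particular an arc, gives a map $\iota_v:F\to W$. The half twist along an arc $\alpha$ acts by $1+c\,\iota_\alpha\iota_\alpha^*$, where $c\ne0$ and $*$ denotes the adjoint. It is unipotent because $\iota_\alpha^*\iota_\alpha=0$.

We use two known theorems.

- **A'Campo [A].** For odd $b$ and odd $\ell$, the map $B(D)\to\mathrm{Sp}(U_D)$ is onto.
- **Nori [N, Theorem A].** Let $\ell$ be large in terms of $N$, and let $H\subset\mathrm{GL}_N(\mathbb F_\ell)$ be a subgroup. The span $\mathfrak h$ of the logarithms of the unipotent elements of $H$ is a Lie algebra, and $\exp X\in H$ for every nilpotent $X\in\mathfrak h$.

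**Proposition 8.** Let $b$ be zero or odd, with $d-b\ge7$, and let $\ell$ be large in terms of $\dim W$. Let $D_0$ be the disc defining $G_b$. Put $W'=W_{D_0}^\perp$, or $W'=W$ if $b=0$. Then the image $H$ of $G_b$ contains $\Omega(W')$.

*Proof.* For $x,y\in W$, let $x\circ y$ be the map $w\mapsto\langle w,y\rangle x-\langle x,w\rangle y$. The span $W'\circ W'$ is the Lie algebra of isometries of $W'$, and $\Omega(W')$ is generated by unipotent elements. By Nori's theorem it suffices to show that $W'\circ W'\subset\mathfrak h$.

For maps $u,v:F\to W$, put $\{u,v\}=uv^*+vu^*$. Every infinitesimal isometry $X$ satisfies
$$[X,\{u,v\}]=\{Xu,v\}+\{u,Xv\}.$$
If $x,y$ are orthogonal to $z,z'$, then
$$[x\circ z,\ z'\circ y]=\pm\langle z,z'\rangle\,x\circ y\ \pm\ \langle x,y\rangle\,z\circ z'.\tag{7}$$

Work on $\Sigma'=\Sigma\setminus D_0$ (or $\Sigma'=\Sigma$ if $b=0$), with the standard generators of §3.1. Let $D$ be the disc around its first seven marked points. The algebra $\mathfrak h$ contains $n_\alpha=\iota_\alpha\iota_\alpha^*$ for every arc $\alpha$ in $\Sigma'$.

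**The disc $D$.** Take independent orthogonal vectors $v,w\in U_D$, and put
$$\mathcal E=\{\psi\in\operatorname{End}F:\ \{\iota_v\psi,\iota_w\}\in\mathfrak h\}.$$
By the theorems of A'Campo and Witt, $\mathcal E$ does not depend on $v,w$. For a symplectic basis $(v_i,w_i)_{i\le3}$ of $U_D$,
$$[\{\iota_{v_1}\psi,\iota_{w_2}\},\{\iota_{v_2}\psi',\iota_{v_3}\}]=\pm\{\iota_{v_1}\psi\psi',\iota_{v_3}\}.$$
So $\mathcal E$ is closed under multiplication.

Let $\alpha,\beta$ be disjoint arcs in $D$, and join them by an arc $\delta$ in $\Sigma'$ to form a chain. Then $[n_\beta,[n_\delta,n_\alpha]]$ is a nonzero multiple of $\{\iota_\alpha,\iota_\beta\}$, where the fibres of $F$ are identified along $\delta$. Take $\delta$ first inside $D$ and then over each band. We find that $\mathcal E$ contains $1$ and generators of the monodromy group of $F$. By Burnside's theorem, $\mathcal E=\operatorname{End}F$.

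Put $W_i=\operatorname{span}(v_i,w_i)\otimes F$. Taking $\psi$ of rank one gives $W_i\circ W_j\subset\mathfrak h$ for $i\ne j$. Apply (7) with $x,y\in W_i$ and $z,z'\in W_j$, choosing $z=z'$ in the orthogonal case and $x=y$ in the symplectic case. This gives $W_i\circ W_i\subset\mathfrak h$. Hence $W_D\circ W_D\subset\mathfrak h$.

**Enlarging the subspace.** Let $A\supset W_D$ be a subspace of maximal dimension with $A\circ A\subset\mathfrak h$. A standard generator $\sigma$ of the braid group of $\Sigma'$ normalizes $\mathfrak h$. It is supported away from a disc $D'$ around either the points $1,2,3$ or the points $5,6,7$. So $A\cap\sigma A$ contains the nondegenerate space $W_{D'}$.

Applying (7) with $z,z'\in W_{D'}$ gives $(A+\sigma A)\circ(A+\sigma A)\subset\mathfrak h$. Thus $\sigma A=A$. It follows that $A$ contains $\iota_\alpha(F)$ for every arc $\alpha$ in $\Sigma'$.

**The arcs span $W'$.** A class $w\in A^\perp$ defines a flat affine bundle on $\Sigma'\setminus Z$. The linear monodromy around a marked point is $-1$, so the bundle has a unique flat section near that point. Orthogonality to $\iota_\alpha(F)$ says that the sections at the two ends of $\alpha$ agree under transport along $\alpha$.

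A chain of arcs through all the marked points of $\Sigma'$ therefore gives a flat section over a disc containing them. The short arcs show that this section extends over the bands. So $w$ vanishes on $\Sigma'\setminus Z$. Hence $w\in W_{D_0}$, or $w=0$ if $b=0$. This proves $A\supset W'$. ∎

## 5. The family over a finite field

From now on, either $m$ is odd, or $m=0$ and $M=1$, which is the case of Theorem 2. Put
$$r=m+1,\qquad N=N_m,\qquad \mu=q^{m+1},\qquad \lambda^*=\mu/\lambda,\qquad \kappa=\frac{3N}{d-7}.$$
Implied constants, and the meaning of "large", depend only on $d,m,s$. We may assume that $q$ is large.

Multiplying $f$ by a constant replaces $T$ by $\pm T$ and does not affect $\mathrm{LI}_k$. So we restrict to monic $f$. These are the $\mathbb F_q$-points of $\mathcal C=\mathrm{Conf}_d(\mathbb A^1\setminus\{M=0\})$, and there are $q^d(1+O(1/q))$ of them. We write $\mathbb E$ for the average over them.

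Let $P_f\in\mathbb Z[T]$ be the monic polynomial whose roots are the inverse roots of the $L$-function. Removing the forced roots leaves
$$P_f^{\rm red}=\prod_{j=1}^g(T-\alpha_j)(T-\alpha_j^*),\qquad g\ge4.$$

### 5.1. Reduction modulo $\ell$

Let $\ell\ne p$ be a large prime, and let $F=\mathrm{Sym}^m(E[\ell]^\vee)$, the constant sheaf if $m=0$. It is tame and self-dual up to a Tate twist. The geometric monodromy of $E[\ell]$ is $\mathrm{SL}_2(\mathbb F_\ell)$ for $\ell$ larger than an absolute constant [CH]. So $F$ is absolutely irreducible.

By tameness, the groups $H^1(\mathbb P^1_{\overline{\mathbb F}_q},j_*(F\otimes\chi_f))$ form a lisse sheaf $W_\ell$ on $\mathcal C$. Frobenius at $f$ acts by a similitude $\phi_{f,\ell}$ with multiplier $\mu$. We claim that
$$\det(T-\phi_{f,\ell})\equiv P_f(T)\pmod\ell.$$

The groups $H^0$ and $H^2$ vanish, because the monodromy at a root of $f$ is $-1$. So it suffices to check that inertia invariants commute with reduction modulo $\ell$. A generator of tame inertia acts either with order dividing $12$, or as $\pm\mathrm{Sym}^m\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$, where $e$ is the order of a pole of $j(E)$. Thus we only need $\ell>m$ and $\ell\nmid6e$.

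Write $j(E)=j_0^{p^a}$, with $j_0$ separable of degree $n_0$. At good places, its ramification indices over $0$ and $1728$ are divisible by $3$ and $2$ respectively. The Riemann–Hurwitz formula gives
$$n_0+2\le\#j_0^{-1}\{0,1728,\infty\}\le \tfrac{n_0}3+\tfrac{n_0}2+s+1.$$
Hence $n_0\le6s$, and the claim holds for all large $\ell\ne p$.

The Euler characteristic formula gives
$$N_m=(m+1)(d-2)+\sum_{x}\operatorname{codim}(F\otimes\chi_f)^{I_x},$$
where $x$ runs over $\infty$ and the roots of $M$. This proves (1). The description of inertia shows that each codimension is nondecreasing under $m\mapsto m+2$. So, for odd $m$,
$$N_{m+2}\ge N_m+2(d-2).\tag{8}$$

### 5.2. Betti numbers

**Proposition 9.** Let $\mathcal L$ consist of one or two large primes different from $p$, and let $Q$ be the geometric monodromy group of $\prod_{\ell\in\mathcal L}W_\ell$. Then $Q\supset\prod\Omega(W_\ell)$. For each $i\ge1$ there are nondegenerate subspaces $W'_\ell\subset W_\ell$ of codimension at most $\kappa i$ such that, with $\Omega_i=\prod\Omega(W'_\ell)$,
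$$\dim H^i(\mathcal C_{\overline{\mathbb F}_q};V)\ll\dim V^{\Omega_i}$$
for every finite-dimensional representation $V$ of $Q$ in characteristic zero.

*Proof.* We first pass to characteristic zero. Lift the roots of $M$ to the ring $R$ of Witt vectors of $\overline{\mathbb F}_q$, and embed $R$ in $\mathbb C$. The tame sheaf $F$ lifts with the same geometric monodromy group [SGA1, XIII]. So $W_\ell$ extends to a lisse sheaf on $\mathcal C_R$, whose complex fibre is the local system of §4.

The ordered configuration space is the complement of a relative normal crossings divisor in a smooth proper $R$-scheme, its Fulton–MacPherson compactification. Its finite étale covers are tame along the boundary, since $R$ has generic characteristic zero. The two geometric fibres of such a cover therefore have equivariantly isomorphic cohomology ([SGA1, XIII]; see [EVW, Proposition 7.7]). Taking invariants under the symmetric group, we may compute both $Q$ and the cohomology over $\mathbb C$.

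The first assertion now follows from Proposition 8 with $b=0$, together with $(\ast)$.

For the second, let $b$ be the odd number in $\{3i,3i+1\}$. If $d-b\ge7$, apply Theorem 5, Proposition 8 and $(\ast)$. The codimension is $r(b-1)\le3ri\le\kappa i$, by (1). Otherwise $3i\ge d-7$, so $N\le\kappa i$, and we take $W'_\ell=0$. ∎

### 5.3. A criterion for independence

Call $f$ *good for $m$* if $P_f^{\rm red}$ is separable and its Galois group is transitive on
$$\mathcal O_f=\{(\alpha,\beta):\ \alpha,\beta\text{ roots of }P^{\rm red}_f,\ \beta\ne\alpha,\alpha^*\}.$$

**Lemma 10.** If $f$ is good for $m=1,3,\dots,2k-1$, then it satisfies $\mathrm{LI}_k$. If $f$ is good for $m=0$, then the independence in Theorem 2 holds.

*Proof.* For each $m$, the Galois group has exactly three orbits on ordered pairs of roots. The permutation module on the roots is the sum of three nonzero submodules: the constants, the $*$-even vectors of sum zero, and the space $H_m$ of $*$-odd vectors. So all three are irreducible.

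Consider the Galois-equivariant map
$$\bigoplus_mH_m\to\overline{\mathbb Q}^\times\otimes\mathbb Q,\qquad[\alpha]-[\alpha^*]\mapsto\alpha/\alpha^*.$$
Suppose it vanished on $H_m$. Then each root would be $\sqrt\mu$ times a root of unity, and the Galois group would be abelian. A transitive abelian group on $2g$ roots has order $2g<|\mathcal O_f|$, a contradiction.

By (8), the $H_m$ have different dimensions. The kernel is therefore a sum of some of the $H_m$, and so it is zero. Since $\alpha_j/\alpha_j^*=e^{2i\theta_{m,j}}$, this is the required independence. ∎

Both of our values of $\gamma$ increase with $N$. So it remains to prove, for each $m$, that the proportion of $f$ that are not good is $O(q^{-1/\gamma}\log q)$. In both proofs we put $L=q^{1/\gamma}$ and let $\Lambda$ be the set of primes $\ell\ne p$ in $(L,2L]$.

## 6. Proof of Theorems 1 and 2

Here $\gamma=8\kappa+8$, so $q^{1/2}=L^{4\kappa+4}$.

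### 6.1. Counting invariant frames

Let $\ell\in\Lambda$ and $t\le4$. Let $\beta$ be a bilinear form on $\mathbb F_\ell^t$ with the same symmetry as $W_\ell$. Let $h\in\mathrm{GL}_t(\mathbb F_\ell)$ satisfy $\beta(hv,hw)=\mu\beta(v,w)$. Let $X_\beta$ be the set of injective isometries $x:(\mathbb F_\ell^t,\beta)\to W_\ell$, and put
$$n_{h,\beta}(f)=\#\{x\in X_\beta:\ \phi_{f,\ell}\,x=xh\}.$$

**Lemma 11.** We have $\mathbb E\,n_{h,\beta}\ll1$. If $t=2$, and $h,h'$ belong to distinct primes $\ell,\ell'\in\Lambda$, then
$$\mathbb E\,n_{h,0}=1+O(1/L),\qquad\mathbb E\,n_{h,0}\,n_{h',0}=1+O(1/L).$$

*Proof.* Let $\sigma\in\pi_1(\mathcal C)$ act on $X_\beta$ by $x\mapsto\sigma xh^{-\deg\sigma}$, where Frobenius has degree one. This defines a finite étale cover of $\mathcal C$ with $\sum_fn_{h,\beta}(f)$ rational points. The trace formula, Poincaré duality and Deligne's bounds [D] give
$$q^{-d}\sum_fn_{h,\beta}(f)=c_0+O\Big(\sum_{i\ge1}b_iq^{-i/2}\Big).$$
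Here $b_i$ is the $i$-th Betti number of the cover, and $c_0$ is the number of its geometric components defined over $\mathbb F_q$.

By Witt's theorem, $\Omega(W_\ell)$ has at most four orbits on $X_\beta$, so $c_0\le4$. For $t=2$ and $\beta=0$ it has exactly one orbit, since $N\ge8$. In that case $c_0=1$.

By Proposition 9, $b_i$ is at most a constant times the number of $\Omega(W'_\ell)$-orbits on $X_\beta$. Write $x=x_0+x'$ according to $W_\ell=W'^\perp_\ell\oplus W'_\ell$. There are at most $\ell^{t\kappa i}$ choices of $x_0$, and each determines the Gram matrix of $x'$. By Witt's theorem, the Gram matrix and the kernel of $x'$ leave at most four orbits. There are $O(\ell^{\lfloor t^2/4\rfloor})$ possible kernels. Therefore
$$b_i\ll\ell^{\,t\kappa i+\lfloor t^2/4\rfloor}.$$

For $t\le4$ this is $O(L^{4\kappa i+4})=O(q^{i/2})$, which gives the first assertion. For $t=2$, and also for the fibre product of two such covers at $\ell$ and $\ell'$, it gives $b_i\ll L^{4\kappa i+2}\le q^{i/2}L^{-2}$. When both forms are zero, the fibre product is geometrically connected by Proposition 9. This gives the other assertions. ∎

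### 6.2. Prime ideals

For number fields $K$ of bounded degree and absolute discriminant $D_K$, the quasi-Riemann hypothesis and the explicit formula [LO] give
$$\sum_{\mathrm N\mathfrak l^a\le x}\log \mathrm N\mathfrak l=x+O\big(x^{1-\eta}\log^2(xD_K)\big).$$
The roots of $P_f$ are algebraic integers of absolute value $\sqrt\mu$. So a field $K$ generated by at most two of them has $\log D_K\ll\log q$. Uniformly in $f$ and $K$, as $q\to\infty$,
$$\#\{\text{degree one primes of }K\text{ above primes in }\Lambda\}=(1+o(1))|\Lambda|.\tag{9}$$
This is our only use of the quasi-Riemann hypothesis.

### 6.3. Multiple roots

Let $\Theta_\ell(f)$ count the $\phi_{f,\ell}$-stable planes on which $\phi_{f,\ell}$ has a single eigenvalue. Then
$$\Theta_\ell=|\mathrm{GL}_2(\mathbb F_\ell)|^{-1}\sum_{(h,\beta)} n_{h,\beta},$$
where $h=\lambda u$ with $\lambda$ scalar and $u$ unipotent.

There are $O(\ell^3)$ pairs $(h,\beta)$ in this sum. This is clear when $\beta=0$. If $\beta\ne0$, then $\lambda^2=\mu$ and $\beta$ is $u$-invariant. There are at most $\ell^3$ such forms for $u=1$, and at most $\ell$ for each of the $\ell^2-1$ other $u$. By Lemma 11, $\mathbb E\,\Theta_\ell\ll1/L$.

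Suppose $P_f$ has a multiple root $\alpha$. Then $\Theta_\ell(f)\ge1$ whenever $\mathbb Q(\alpha)$ has a degree one prime above $\ell$. By (9), $\sum_{\ell\in\Lambda}\Theta_\ell(f)\gg|\Lambda|$. So the proportion of such $f$ is $O(1/L)$.

### 6.4. Several Galois orbits

Let $\Psi_\ell(f)$ count the ordered pairs of eigenlines of $\phi_{f,\ell}$ whose eigenvalues $\lambda_1,\lambda_2\in\mathbb F_\ell$ make $\lambda_1,\lambda_1^*,\lambda_2,\lambda_2^*$ distinct. Two such lines span a totally isotropic plane. Hence
$$\Psi_\ell=(\ell-1)^{-2}\sum_hn_{h,0},$$
summed over $\ell^2+O(\ell)$ diagonal matrices. Lemma 11 gives
$$\mathbb E\,\Psi_\ell=1+O(1/L),\qquad\mathbb E\,\Psi_\ell\Psi_{\ell'}=1+O(1/L)\quad(\ell\ne\ell').$$

We also have $\mathbb E\,\Psi_\ell^2\ll1$. To see this, note that in a quadruple of lines counted by $\Psi_\ell^2$, each class $\{\lambda,\lambda^*\}$ occurs at most twice. So the $t\le4$ distinct lines in the quadruple are linearly independent, and
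$$\Psi_\ell^2\ll\sum_{t=2}^4\ell^{-t}\sum_{(h,\beta)}n_{h,\beta}.$$
Here $h$ is diagonal, its entries satisfy $\lambda\ne\lambda^*$, and each class occurs at most twice. An entry $\beta_{ab}$ can be nonzero only if $\lambda_a=\lambda_b^*$. Each such coincidence frees one parameter in $\beta$ and removes one in $h$. So the inner sum has $O(\ell^t)$ terms, and Lemma 11 proves the claim.

Together, these estimates give
$$\mathbb E\Big(\frac1{|\Lambda|}\sum_{\ell\in\Lambda}\Psi_\ell-1\Big)^2\ll\frac1{|\Lambda|}+\frac1L\ll\frac{\log q}L.\tag{10}$$

Now suppose that $P_f^{\rm red}$ is separable but $\mathcal O_f$ has at least two Galois orbits. Discard the $O(1)$ primes of $\Lambda$ dividing its discriminant. For the other primes, $\Psi_\ell(f)$ is at least the number of fixed points on $\mathcal O_f$ of a Frobenius element at $\ell$.

The fixed points on the orbit of $(\alpha,\beta)$ correspond to the degree one primes of $\mathbb Q(\alpha,\beta)$ above $\ell$. By (9),
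$$\frac1{|\Lambda|}\sum_{\ell\in\Lambda}\Psi_\ell(f)\ge2-o(1).$$
By (10), the proportion of such $f$ is $O(L^{-1}\log q)$.

With §6.3 and Lemma 10, this proves the general bounds in Theorems 1 and 2. If $d\ge3s+25$, then $3(d+s-1)\le4(d-7)$. By (1), $\kappa\le4r$, so $\gamma\le32r+8$. Taking $r=2k$ and $r=1$ gives the stated special cases. ∎

## 7. Proof of Theorem 3

Here $\gamma=2N\kappa+2$, so $q^{1/2}=L^{N\kappa+1}$. We sieve by factorization types, as in [K1, CFJ, Z].

Consider similitudes of $W_\ell$ with multiplier $\mu$ whose characteristic polynomial is separable after the forced roots are removed. The map $\lambda\mapsto\lambda^\ell$ acts on the remaining roots as a signed permutation of the $g$ pairs $\{\lambda,\lambda^*\}$. Let $C_1,\dots,C_4$ be the sets on which it, respectively:

1. induces a $g$-cycle on the pairs;
2. induces a $(g-1)$-cycle on the pairs;
3. induces a transposition on the pairs;
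4. fixes every pair, and swaps the two roots in exactly one or two of them.

**Each $C_a$ has density $\gg1$ in every coset of $\Omega(W_\ell)$ with multiplier $\mu$.** In the symplectic case, the maximal tori of $\mathrm{GSp}(W_\ell)$ realize all signed permutation types. By Lang's theorem, the multiplier is surjective on the rational points of each torus.

In the orthogonal case, divide by $q^{(m+1)/2}$ and split off a nondegenerate subspace carrying the forced eigenvalues. The maximal tori of the remaining $\mathrm{SO}_{2g}$ realize all types with an even number of sign changes if the form is split, and all types with an odd number otherwise. Either collection includes each of the four cases. By Lang's theorem, the spinor norm takes both values on each torus.

In both cases we obtain $\gg\ell^g$ elements of $C_a$ in the given coset. Each has a centralizer of order $O(\ell^g)$ in the isometry group, and is conjugate to $O(1)$ of the others. This proves the density claim.

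Suppose that for each $a$ there is an $\ell\in\Lambda$ with $\phi_{f,\ell}\in C_a$. Then $P_f^{\rm red}$ is separable. Its Galois group surjects onto $S_g$ and contains all even sign changes. So $f$ is good. It remains to bound, for each $a$, the proportion of $f$ that miss $C_a$ at every $\ell\in\Lambda$.

Let $\xi_\ell(\phi)$ be $1_{C_a}(\phi)$ minus the density of $C_a$ in $\phi\,\Omega(W_\ell)$. Take $\ell\ne\ell'$, with $Q$ as in Proposition 9. The function $\xi_\ell\xi_{\ell'}$ is bounded by $1$. It has mean zero on the coset of $Q$ containing the Frobenius elements, because $Q\supset\Omega(W_\ell)\times\Omega(W_{\ell'})$.

The conjugation-invariant functions on that coset have an orthonormal basis of characters. There is one for each irreducible representation $V$ of $Q$ that extends to the arithmetic monodromy group [K2, §3.3]. Expand $\xi_\ell\xi_{\ell'}$ in this basis. The trace formula, Deligne's bounds, Proposition 9 and Cauchy–Schwarz give
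$$|\mathbb E\,\xi_\ell\xi_{\ell'}|\ll\sum_{i=1}^{2d}q^{-i/2}\Big(\sum_V(\dim V^{\Omega_i})^2\Big)^{1/2}\le\sum_{i=1}^{2d}q^{-i/2}[Q:\Omega_i]^{1/2}.$$
The last step uses $\sum_V\dim V\cdot\dim V^{\Omega_i}=[Q:\Omega_i]$, summed over all irreducible $V$.

Modulo the isometry group of $W'_\ell$, an isometry is determined by its restriction to $W'^\perp_\ell$. Hence $[Q:\Omega_i]\ll(\ell\ell')^{N\kappa i}$, and so $|\mathbb E\,\xi_\ell\xi_{\ell'}|\ll1/L$. It follows that
$$\mathbb E\Big(\frac1{|\Lambda|}\sum_{\ell\in\Lambda}\xi_\ell\Big)^2\ll\frac{\log q}{L}.$$

If $f$ misses $C_a$ at every $\ell\in\Lambda$, the average inside the square is negative and bounded away from zero. The proportion of such $f$ is therefore $O(q^{-1/\gamma}\log q)$. Lemma 10 completes the proof. ∎
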